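\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open Question}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pam}{\mathsf{PA}^{-}}
\newcommand{\idz}{\mathrm{I}\Delta_0}
\newcommand{\iopen}{\mathsf{IOpen}}
\newcommand{\coll}{\mathsf{Coll}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\tup}[1]{\langle #1\rangle}

\title[Truth Definitions and Restricted Completions]{Truth Definitions and\\ Completions of Restricted Complexity}
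\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weak arithmetical theories, restricted complexity, truth definitions, finite forcing, Tennenbaum's theorem, bounded induction}
\subjclass[2020]{03F30, 03F40, 03C25, 03C62, 03H15}

\begin{document}

\begin{abstract}
A theory in the language of arithmetic has \emph{restricted complexity} if, for some $n$, it has a set of $\Sigma_n$-axioms. By work of Enayat and Visser, a truth definition for $\Delta_0$-formulas rules out completions of restricted complexity. We prove the converse for every finitely axiomatized extension of $\pam$, and more generally for every extension whose axioms have bounded quantifier alternation depth. In particular, each such theory with a recursive nonstandard model has a restricted completion. We also show that an arbitrary complete extension of $\pam$ has restricted complexity exactly when the $\Sigma_n$-hierarchy of formulas collapses over it. As applications, we solve the separation problem of Enayat, \L e\l yk and Visser, and we prove that $\idz$ is finitely axiomatizable if and only if it proves the collapse of the $\Delta_0$-hierarchy.
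\end{abstract}

\maketitle

\section{Introduction}

A theory in the signature $\{0,1,+,\times,<\}$ is of \emph{restricted complexity}, or simply \emph{restricted}, if there is an $n$ for which it has an axiomatization by $\Sigma_n$-sentences. Bounded quantifiers are free of charge in this measure, and the set of axioms need not be effective. Enayat and Visser \cite{EV} proved that $\idz+\mathsf{Exp}$ has no restricted completion. Their argument, an abstract form of which was found earlier by Je\v{r}\'abek, applies to any extension $T$ of $\pam$ with a \emph{$\Delta_0$-truth definition}. By this we mean a formula $\Tr(e,x)$, of any complexity, such that
\[
T\vdash\forall x\,\bigl(\Tr(\gn{\delta},x)\leftrightarrow\delta(x)\bigr)\qquad\text{for every $\Delta_0$-formula $\delta(x)$.}
\]

Enayat, \L e\l yk and Visser \cite[Question 1.2]{ELV} asked what happens for theories that do not prove $\idz+\mathsf{Exp}$. They found restricted completions of $\pam$ and of open induction $\iopen$, with and without the collection scheme $\coll$, each time by an algebraic analysis of one particular ring. They also noticed that the question runs parallel to three older ones: which theories have a $\Delta_0$-truth definition, which prove the MRDP theorem, and which have recursive nonstandard models.

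We answer their question for all finitely axiomatized extensions of $\pam$, and the answer explains the parallel. Say that a theory has \emph{bounded depth} if it has a set of axioms with a common bound on the depth of quantifier alternation, where now bounded quantifiers are counted too. All finitely axiomatized theories have bounded depth. So do $\iopen$ and the fragments $\mathrm{I}\mathsf{E}_n$ of $\idz$.

\begin{theorem}\label{main}
Let $T$ be a consistent extension of $\pam$ of bounded depth. The following are equivalent.
\begin{enumerate}[$1$.]
\item $T$ has a restricted completion.
\item $T$ has no $\Delta_0$-truth definition.
\item There is no $k$ such that every $\Delta_0$-formula is $T$-equivalent to a formula of alternation depth at most $k$.
\end{enumerate}
If $T$ is recursively enumerable, these conditions are also equivalent to:
\begin{enumerate}[$1$.]
\setcounter{enumi}{3}
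\item $T$ has an arithmetical nonstandard model in which the standard cut is $\Delta_0$-definable with parameters.
\end{enumerate}
\end{theorem}

Condition (3) says that MRDP fails at every finite level. Condition (4) is a weak failure of Tennenbaum's theorem: every recursive nonstandard model is a witness for it. It follows, for instance, that normal open induction with unboundedly many primes has a restricted completion, which answers \cite[Open Question 5.3]{ELV}.

Our second result needs no assumption on depth. We say that \emph{the hierarchy collapses} in a model $\M$ if, for some $n$, every formula is equivalent in $\M$ to a $\Sigma_n$-formula.

\begin{theorem}\label{complete}
Let $\M\models\pam$. Then $\Th(\M)$ is restricted if and only if the hierarchy collapses in $\M$.
\end{theorem}

This is not a general fact of model theory. Zhu \cite{Zhu} has constructed a complete universally axiomatizable theory over which the quantifier hierarchy does not collapse.

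Now consider the following classes of consistent extensions of $\pam$.
\begin{itemize}
\item $\T_{\mathrm{MRDP}}$: every $\Sigma_1$-formula is provably equivalent to an existential one.
\item $\T_{\mathrm{truth}}$: there is a $\Delta_0$-truth definition.
\item $\T_{\mathrm{nrec}}$: there is no recursive nonstandard model.
\item $\T_{\mathrm{nrestr}}$: there is no restricted completion.
\end{itemize}
These classes were introduced in \cite{ELV} for extensions of $\mathsf Q$. Separating the first three is described there as apparently a long-standing problem, and separating the fourth from them is \cite[Open Question 8.2]{ELV}.

\begin{theorem}\label{classes}
The four classes are pairwise distinct. We have
\[
\T_{\mathrm{MRDP}}\subsetneq\T_{\mathrm{truth}}\subseteq\T_{\mathrm{nrec}}\cap\T_{\mathrm{nrestr}},
\]
and neither of $\T_{\mathrm{nrec}}$, $\T_{\mathrm{nrestr}}$ contains the other. Among the finitely axiomatized theories, and also among the theories of bounded depth,
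\[
\T_{\mathrm{MRDP}}\subsetneq\T_{\mathrm{truth}}=\T_{\mathrm{nrestr}}\subsetneq\T_{\mathrm{nrec}}.
\]
\end{theorem}

Finally, for the fragments of $\idz$, the existence of restricted completions turns out to be the finite axiomatizability problem.

\begin{theorem}\label{idelta}
The following are equivalent.
\begin{enumerate}[$1$.]
\item $\idz$ is finitely axiomatizable.
\item Some finite fragment of $\idz$ has no restricted completion.
\item $\idz$ has a $\Delta_0$-truth definition.
\item $\idz$ proves that the $\Delta_0$-hierarchy collapses.
\end{enumerate}
\end{theorem}

The implication from (4) to (1) is well known. In the other direction, Kraj\'{\i}\v{c}ek, Pudl\'ak and Takeuti \cite{KPT} showed that finite axiomatizability of bounded arithmetic makes the polynomial hierarchy collapse. Buss \cite{Buss} and Zambella \cite{Zam} then proved the analogue of (1)$\Leftrightarrow$(4) for the stronger theory $\mathsf S_2$. Theorem \ref{idelta} gives the equivalence for $\idz$ itself, where the hierarchy in question is the linear time hierarchy.

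The proofs have two ingredients. The first is Robinson's finite forcing \cite{BR,Hod}. In a generic model, a formula holds just when some true condition forces it. For a fixed formula, forcing is an arithmetical property of conditions. So if the standard cut is $\Delta_0$-definable, all the complexity of the formula can be moved into bounded quantifiers. The second ingredient, Theorem \ref{marker}, supplies such a definition of the standard cut. It is classical that $\omega$ is definable in existentially closed models of strong arithmetics \cite{HW}. We show that any formula of sufficiently high complexity can be made to define it. The chain argument used for this is in the spirit of \cite{Kad,KPT,Zam}.

Section \ref{basics} contains preliminaries. Sections \ref{framework} and \ref{cut} develop the two ingredients, and Section \ref{completions} combines them to prove Theorems \ref{complete} and \ref{main}. Theorem \ref{classes} is proved in Section \ref{separation} and Theorem \ref{idelta} in Section \ref{induction}. We do not decide whether $\idz$ itself has a restricted completion; see Section \ref{final}.

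\section{Basics}\label{basics}

\subsection{Theories and Fragments}
All theories are consistent and contain $\pam$, the theory of the non-negative parts of discretely ordered commutative rings. In proofs we sometimes add constants to the signature. We identify $\omega$ with the standard cut of any model. A set of numbers or formulas is \emph{arithmetical} (in $A$) if it is definable in $\mathbb N$ (in $(\mathbb N,A)$). A model is recursive, or arithmetical, if it has a copy on $\omega$ whose operations and ordering are so.

The primitive logical symbols are $\neg,\wedge,\exists$, and $\exists y<t\;\theta$ abbreviates $\exists y\,(y<t\wedge\theta)$. A \emph{fragment} of the language is a set $F$ of formulas that contains the atomic formulas and is closed under subformulas, $\neg$, $\wedge$, renaming of bound variables, and substitution of terms. Added constants may occur in these terms. We write $\exists F$ for the set of formulas $\exists\bar y\,\theta$ with $\theta\in F$, where the block may be empty, and similarly for $\forall\exists F$. Up to logical equivalence, $\exists F$ is closed under $\wedge,\vee,\exists$. We perform the necessary prenex operations silently.

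Two sequences of recursive fragments will be used. Let $F_0$ consist of the open formulas and $S_0$ of the $\Delta_0$-formulas. Let $F_{k+1}$ and $S_{k+1}$ be the Boolean closures of $\exists F_k$ and $\exists S_k$. The members of $F_k$ are the formulas of \emph{depth} at most $k$. Thus a theory has bounded depth iff it is axiomatized by a subset of some $F_k$. Up to logical equivalence, $\Sigma_n\subseteq S_n\subseteq\Sigma_{n+1}$.

\subsection{Coding}
The term $\tup{x,y}=(x+y)^2+x$ is a pairing function in $\pam$, and $x,y\leq\tup{x,y}$. Iterating it gives a term $\tup{\bar x}$ for tuples of each fixed length. We need two known facts.

\begin{fact}[Je\v{r}\'abek \cite{Jer}]\label{beta}
There is a bounded existential formula $\beta(x,i,w)$ with the following properties in every model of $\pam$. For all $i,w$ there is at most one $x$ with $\beta(x,i,w)$, and this $x$ is at most $w$. For all $r\in\omega$ and all $a_0,\dots,a_{r-1}$ there is a $w$ with $\beta(a_i,i,w)$ for every $i<r$.
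\end{fact}

We then say that $w$ \emph{codes} $a_0,\dots,a_{r-1}$. The next fact is the existence of partial satisfaction predicates in sequential theories (\cite{Vis}; see \cite[Fact F]{EV}), applied to $\pam$, which is sequential by \cite{Jer}. Here $\gn{\phi}$ codes the formula together with a list $\bar x$ that includes its free variables.

\begin{fact}\label{sat}
For each $k$ there is a formula $\Sat_k(e,z)$ such that $\pam$ proves $\Sat_k(\gn{\phi},\tup{\bar x})\leftrightarrow\phi(\bar x)$ for every $\phi(\bar x)\in F_k$.
\end{fact}

\subsection{Truth Definitions and Parameters}\label{parameters}
Parameters can be removed from definitions at a fixed cost. Let $F$ be a fragment and $\phi$ a formula. Suppose that to each subformula $\theta(\bar z)$ of $\phi$ we have assigned a formula $\theta^+(\bar z,\bar p)\in F$, where the variables $\bar p$ are new. Consider the clauses
\begin{equation}\label{clauses}
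\begin{aligned}
\theta^+&\leftrightarrow\theta\quad(\theta\text{ atomic}), &\qquad (\neg\theta)^+&\leftrightarrow\neg\theta^+,\\
(\theta\wedge\eta)^+&\leftrightarrow\theta^+\wedge\eta^+, & (\exists y\,\theta)^+&\leftrightarrow\exists y\,\theta^+.
\end{aligned}
\end{equation}
Let $C(\bar p)$ be the conjunction of the clauses for the subformulas of $\phi$, universally closed in all variables except $\bar p$. Put
\[
\phi^*:=\exists\bar p\,\bigl(C(\bar p)\wedge\phi^+\bigr).
\]
Then $\phi^*$ is logically equivalent to an $\exists\forall\exists F$-formula, and it logically implies $\phi$. The converse implication holds in every model in which some value of $\bar p$ makes each $\theta^+$ equivalent to $\theta$.

Taking $F=S_n$, we see that the hierarchy collapses in $\M$ as soon as, for some $n$, every formula is equivalent in $\M$ to a $\Sigma_n$-formula with parameters.

\begin{lem}\label{truth}
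For any theory $T$, the following are equivalent.
\begin{enumerate}[$1$.]
\item $T$ has a $\Delta_0$-truth definition.
\item For some $k$, every $\Delta_0$-formula is $T$-equivalent to an $F_k$-formula.
\item For some $k$, in every model of $T$, every $\Delta_0$-formula is equivalent to an $F_k$-formula with parameters.
\end{enumerate}
\end{lem}

\begin{proof}
Pairing gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Assume (3). For each subformula $\theta(\bar z)$ of a $\Delta_0$-formula $\delta(x)$, take new variables $e_\theta,a_\theta$ and put $\theta^+:=\Sat_{k+1}(e_\theta,\tup{a_\theta,\bar z})$. The extra level allows us to pack all parameters into $a_\theta$. By (3), $T\vdash\delta\leftrightarrow\delta^*$. All the $\delta^*$ lie in a single $F_l$, and the function $f\colon\gn{\delta}\mapsto\gn{\delta^*}$ is recursive, hence representable in $\pam$. So $\Sat_l(f(e),x)$ is a truth definition.
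\end{proof}

\begin{lem}\label{collapse}
If the hierarchy collapses in $\M$, then $\Th(\M)$ is restricted and has no $\Delta_0$-truth definition.
\end{lem}

\begin{proof}
For every formula $\theta$, choose an equivalent $\Sigma_n$-formula $\theta^+$. The universal closures of all the clauses \eqref{clauses}, together with the sentences $\theta^+$ for $\theta\in\Th(\M)$, axiomatize $\Th(\M)$. These axioms are logically equivalent to $\Pi_{n+2}$-sentences.

If there were a truth definition, then by Lemma \ref{truth} there would be an $l$ such that every formula is equivalent in $\M$ to one in $F_l$. But $\neg\Sat_l(x,x)$ differs from each $\phi(x)\in F_l$ at $x=\gn{\phi}$.
\end{proof}

\begin{lem}\label{tarski}
Let $\M$ be an arithmetical nonstandard model in which $\omega$ is $\Delta_0$-definable with parameters. Then $\Th(\M)$ has no $\Delta_0$-truth definition.
\end{lem}

\begin{proof}
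Given a sentence $\sigma$, relativize its quantifiers to $\omega$ and bound them by a fixed nonstandard element. The result is a $\Delta_0$-formula, in parameters that do not depend on $\sigma$, which holds in $\M$ iff $\mathbb N\models\sigma$. Every definable relation of $\M$ is arithmetical. So a truth definition would make $\Th(\mathbb N)$ arithmetical, against Tarski's theorem.
\end{proof}

\section{The Framework}\label{framework}

In this section $F$ is a fragment and $\M$ is a model of $\pam$ with finitely many added constants, possibly none. Formulas may contain these constants. They contain no other parameters unless we say so.

\subsection{Generic Models}
The two lemmas of this subsection are standard facts about finite forcing \cite{BR,Hod}. We prove them in the form that we need.

A set $X$ of $\exists F$-formulas in the variables $\bar x$ is \emph{dense} if every $\exists F$-formula $\chi(\bar x)$ that is satisfiable in $\M$ is jointly satisfiable in $\M$ with some member of $X$. A structure $\G$ \emph{meets} $X$ if every tuple from $\G$ of the right length satisfies a member of $X$.

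\begin{lem}\label{omit}
Given dense sets $X_0,X_1,\dots$, there is a countable structure $\G$ that meets every $X_i$ and satisfies all $\forall\exists F$-sentences true in $\M$. If $F$, $\Th(\M)$ and the sequence $(X_i)$ are arithmetical, then $\G$ can be taken arithmetical.
\end{lem}

\begin{proof}
Add an infinite set $W$ of new constants. We build an increasing sequence of finite sets of $F$-sentences, each satisfiable in $\M$ under some interpretation of $W$. For every tuple $\bar w$ from $W$, we carry out each of the following tasks at some stage. Here $\bar u$ is always a tuple of fresh constants.
\begin{itemize}
\item For $\theta(\bar x)\in F$, add $\theta(\bar w)$ or $\neg\theta(\bar w)$.
\item For $\theta\in F$ with $\M\models\forall\bar x\,\exists\bar y\,\theta(\bar x,\bar y)$, add $\theta(\bar w,\bar u)$.
\item For each $i$, add $\theta(\bar w,\bar u)$ for some member $\exists\bar y\,\theta(\bar x,\bar y)$ of $X_i$.
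\end{itemize}
Satisfiability can be maintained, in the last case by density. The union $p$ of the sequence decides all $F$-sentences. The second task provides constants for the values of terms, and witnesses for the sentences $\exists y\,\theta$ in $p$, since $\forall\bar x\,\exists y\,(t=y)$ and $\forall\bar x\,\exists y\,(\exists y\,\theta\to\theta)$ are valid. By induction on formulas, the term model $\G$ of $p$ satisfies exactly the $F$-sentences in $p$. So $\G$ is as required. Under the additional hypotheses, the construction is arithmetical.
\end{proof}

To each formula $\phi$ we assign a set $[\phi]$ of $\exists F$-formulas whose free variables are among those of $\phi$. These are the conditions that force $\phi$.
\begin{itemize}
\item $[\phi]=\{\phi\}$ if $\phi$ is atomic.
\item $[\phi\wedge\psi]=\{\chi\wedge\chi'\mid\chi\in[\phi],\ \chi'\in[\psi]\}$.
\item $[\exists y\,\phi]=\{\exists y\,\chi\mid\chi\in[\phi]\}$.
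\item $[\neg\phi]$ consists of the $\chi$ that are jointly satisfiable in $\M$ with no member of $[\phi]$.
\end{itemize}
By the last clause, $[\phi]\cup[\neg\phi]$ is dense. We call $\G$ \emph{generic} if it meets all these sets and satisfies all $\forall\exists F$-sentences true in $\M$. In particular, a generic structure is a model of $\pam$.

\begin{lem}\label{forcing}
If $\G$ is generic, then $\G\models\phi(\bar a)$ iff $\G\models\chi(\bar a)$ for some $\chi\in[\phi]$.
\end{lem}

\begin{proof}
Use induction on $\phi$. Only negation needs an argument. The tuple $\bar a$ satisfies a member of $[\phi]\cup[\neg\phi]$. It cannot satisfy both some $\chi\in[\phi]$ and some $\chi'\in[\neg\phi]$, because the $\forall F$-sentence $\forall\bar x\,\neg(\chi\wedge\chi')$ holds in $\M$ and hence in $\G$.
\end{proof}

\subsection{How to obtain a Collapse}

\begin{definition}
An $\exists F$-formula $D(x)$ is a \emph{marker} in $\M$ if it is satisfiable in $\M$, no standard number satisfies it, and the set
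\[
X_D:=\{D(x)\}\cup\{x=n\mid n\in\omega\}
\]
is dense.
\end{definition}

A marker need not define the nonstandard part of $\M$. But suppose $\G$ meets $X_D$ and satisfies the $\forall\exists F$-sentences true in $\M$. Then $\G$ is nonstandard, and $\neg D$ defines $\omega$ in $\G$.

\begin{theorem}\label{generic}
Suppose that:
\begin{enumerate}[$1$.]
\item $F$ is recursive and contained in some $F_k$;
\item $D$ is a marker in $\M$ that is logically equivalent to a $\Delta_0$-formula;
\item the set of $\exists F$-sentences true in $\M$ is arithmetical in the set $A$ of standard divisors of $c$, where $c$ is $1$ or an added constant.
\end{enumerate}
Then the hierarchy collapses in every generic $\G$ that meets $X_D$.
\end{theorem}

\begin{proof}
The element $c$ has the same standard divisors in $\G$ as in $\M$, since existential and universal sentences pass from $\M$ to $\G$. Fix a nonstandard $b\in\G$. Every set that is arithmetical in $A$ is $\Delta_0$-definable in $\G$ with parameters. Indeed, take its definition in $(\mathbb N,A)$, replace each quantifier $\exists u$ by $\exists u<b\,(\neg D(u)\wedge\cdots)$, replace $t\in A$ by $\exists v\leq c\;(tv=c)$, and restrict the free variable to $\neg D$.

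By induction on $\phi$, each set $[\phi]$ is arithmetical in $A$. Let $\bar c$ list the added constants. We code a member of $[\phi]$ by the G\"odel number of the formula obtained from it by putting variables in place of $\bar c$. The set of these codes is defined in $\G$ by a $\Delta_0$-formula $\eta_\phi(e)$ with parameters. By Lemma \ref{forcing} and Fact \ref{sat},
\[
\G\models\forall\bar x\,\Bigl(\phi(\bar x)\leftrightarrow\exists e\,\bigl(\eta_\phi(e)\wedge\Sat_{k+1}(e,\tup{\bar c,\bar x})\bigr)\Bigr).
\]
The right-hand side is $\Sigma_n$ for an $n$ that does not depend on $\phi$. The parameters, including $\bar c$, can be removed as in Subsection \ref{parameters}.
\end{proof}

\section{Making the Standard Cut Definable}\label{cut}

For a formula $\delta(y)$, put
\[
D_\delta(s,x):=\exists i\leq x\;\exists y\leq s\,\bigl(\beta(y,i,s)\wedge\delta(y)\bigr).
\]
This says that some entry of $s$ in a position at most $x$ satisfies $\delta$. Up to logical equivalence, $D_\delta$ is in $\exists F$ if $\delta$ is, and it is $\Delta_0$ if $\delta$ is.

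\begin{theorem}\label{marker}
Let $F$ be a fragment, let $V$ be a theory with one added constant $c$, and let $\delta(y)\in\exists F$. Suppose that, in some model of $V$, the formula $\neg\delta$ is not equivalent to any $\exists F$-formula with parameters. Then there are a model $(\K,c)$ of $V$ and an element $s$ such that $D_\delta(s,x)$ is a marker in $(\K,c,s)$. If $F$ is recursive, we can make $\Th(\K,c,s)$ arithmetical in $V$.
\end{theorem}

We may apply the theorem to a formula $\delta(\bar x)$ in several variables by passing to $\exists\bar x\leq y\,(y=\tup{\bar x}\wedge\delta(\bar x))$. This preserves the hypotheses, and also the property of being $\Delta_0$.

\begin{proof}
The hypothesis on $\neg\delta$ is preserved by elementary extensions. So it holds in an $\omega$-saturated model $\M$ of $V$. For tuples of equal length from $\M$, write $\bar a\sqsubseteq\bar b$ if every $\exists F$-formula true of $\bar a$ is true of $\bar b$. The constant $c$ may occur in these formulas.

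\smallskip
\emph{Step 1: two extension properties.}
\begin{enumerate}[(a)]
\item If $\bar a\sqsubseteq\bar b$, then for every $u$ there is a $v$ with $\bar au\sqsubseteq\bar bv$.
\item For every $\bar a$ there are $u,v$ with $\bar au\sqsubseteq\bar av$, $\neg\delta(u)$ and $\delta(v)$.
\end{enumerate}
For (a), if $\psi(\bar a,u)$ holds with $\psi\in\exists F$, then $\exists y\,\psi(\bar b,y)$ holds. Since $\exists F$ is closed under conjunction, saturation provides $v$.

Suppose (b) fails for $\bar a$, and let $u$ satisfy $\neg\delta$. Then the $\exists F$-type of $u$ over $\bar a$ is not realized by any element satisfying $\delta$. By saturation, some formula $\psi_u(\bar a,y)$ of this type implies $\neg\delta(y)$ in $\M$. The formulas $\psi_u(\bar a,y)$ cover the set defined by $\neg\delta$. By saturation again, finitely many of them do. Their disjunction is an $\exists F$-definition of $\neg\delta$ with parameters, a contradiction.

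\smallskip
\emph{Step 2: finite chains.} For every $r$ there are $r$-tuples
\[
\bar a^r\sqsubseteq\bar a^{r-1}\sqsubseteq\dots\sqsubseteq\bar a^0
\qquad\text{with}\qquad
\delta(a^m_i)\Leftrightarrow i\geq m\quad(i<r,\ m\leq r).
\]
For $r=0$, take the empty tuple. Given a chain for $r$, apply (b) to $\bar a^r$ to obtain $u$ and $v_r$. Then apply (a) repeatedly to obtain
\[
\bar a^ru\sqsubseteq\bar a^rv_r\sqsubseteq\bar a^{r-1}v_{r-1}\sqsubseteq\dots\sqsubseteq\bar a^0v_0.
\]
We have $\neg\delta(u)$ and $\delta(v_r)$. Since $\delta\in\exists F$, every $v_m$ satisfies $\delta$. So this is a chain for $r+1$.

Given a chain for $r$, let $s^r$ code $\bar a^r$. By (a), there are $s^{r-1},\dots,s^0$ with $\bar a^{m+1}s^{m+1}\sqsubseteq\bar a^ms^m$. As $\beta$ is existential, $s^m$ codes $\bar a^m$. Thus $s^r\sqsubseteq\dots\sqsubseteq s^0$, and for $i,m<r$ we have $D_\delta(s^m,i)$ iff $i\geq m$.

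\smallskip
\emph{Step 3: the limit.} Take constants $s_0,s_1,\dots$ and add to $V$ the axioms
\[
\psi(s_{m+1})\to\psi(s_m)\quad(\psi\in\exists F),\qquad
D_\delta(s_m,m),\qquad
\neg D_\delta(s_m,i)\quad(i<m),
\]
for all $m\in\omega$, where $\psi$ contains no added constant other than $c$. By Step 2 the resulting theory is consistent. Let $V'$ be a completion of it, and let $p_m$ be the set of these formulas $\psi(z)$ for which $\psi(s_m)\in V'$. Then $p_0\supseteq p_1\supseteq\cdots$. Put $p:=\bigcap_m p_m$.

Add a constant $s$, the axioms $\psi(s)$ for $\psi\in p$, and the axioms $\neg\psi(s)$ for all the remaining $\exists F$-formulas $\psi(z)$. Any finitely many of these hold with $s_m$ in place of $s$ when $m$ is large. So they are consistent with $V'$. Let $(\K,c,s)$ be the reduct of a model of a completion. A consistent theory has a completion that is arithmetical in it, and $p$ is arithmetical in $V'$ when $F$ is recursive. This gives the last assertion of the theorem.

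\smallskip
\emph{Step 4: $D_\delta(s,x)$ is a marker.} The formula $\exists x\,D_\delta(z,x)$ belongs to every $p_m$, so $D_\delta(s,x)$ is satisfiable in $\K$. For $i\in\omega$, the formula $D_\delta(z,i)$ is not in $p_{i+1}$, so $\K\models\neg D_\delta(s,i)$.

For density, suppose that the $\exists F$-formula $\chi(s,x)$ is satisfiable in $\K$, but not by a standard number. Fix $m$. The formula $\exists x\,(\chi(z,x)\wedge x\geq m)$ is true of $s$, so it belongs to $p$ and hence to $p_m$. Now $V'$ proves $D_\delta(s_m,x)$ for all $x\geq m$. Therefore
\[
\exists x\,\bigl(\chi(z,x)\wedge D_\delta(z,x)\bigr)\in p_m.
\]
As $m$ was arbitrary, this formula belongs to $p$. So $\chi(s,x)$ and $D_\delta(s,x)$ are jointly satisfiable in $\K$.
\end{proof}

\section{Restricted Completions}\label{completions}

\subsection{Complete Theories}

\begin{proof}[Proof of Theorem \ref{complete}]
One direction is in Lemma \ref{collapse}. For the other, suppose that $U:=\Th(\M)$ is restricted and that the hierarchy does not collapse in $\M$.

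For every $n$ there is a formula in $\exists S_n$ whose negation is not $\exists S_n$-definable with parameters in $\M$. Otherwise the relations that are $\exists S_n$-definable with parameters would be closed under complement, as well as under intersection and projection. They would then include all definable relations, and the hierarchy would collapse. Since $U$ is complete, the same formula works in every model of $U$.

Choose $n$ such that $U$ has axioms in $S_n$. Apply Theorem \ref{marker} with $F=S_n$ and $V=U$, and then Lemma \ref{omit}. We obtain a model $\G$ of $U$, a formula $D(z,x)$ and an element $s$ such that $\neg D(s,x)$ defines $\omega$ in $\G$. Call a set \emph{inductive} if it contains $0$ and is closed under successor. Let $N(x)$ say that $x$ belongs to every inductive set of the form $\{y\mid\neg D(z,y)\}$. Then $N$ defines $\omega$ in $\G$, without parameters. As $U=\Th(\G)$, it follows that in every model of $U$:
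\begin{itemize}
\item[$(*)$] $N$ contains the standard numbers and is contained in every inductive set that is definable with parameters.
\end{itemize}

By compactness, $V:=U+N(c)+\{c>m\mid m\in\omega\}$ is consistent. Choose $n'\geq n$ with $N\in S_{n'}$, so that $V$ has axioms in $S_{n'}$. Apply Theorem \ref{marker} and Lemma \ref{omit} to this $V$, with $F=S_{n'}$. We obtain a model of $V$ in which $\omega$ is definable with parameters. In this model $c$ satisfies $N$ but lies outside the inductive set $\omega$. This contradicts $(*)$.
\end{proof}

Together with Lemma \ref{collapse}, this reproves the inclusion $\T_{\mathrm{truth}}\subseteq\T_{\mathrm{nrestr}}$ of Enayat and Visser.

\subsection{Theories of Bounded Depth}

\begin{proof}[Proof of Theorem \ref{main}]
We have just seen (1)$\Rightarrow$(2). Lemma \ref{truth} gives (2)$\Leftrightarrow$(3), and Lemma \ref{tarski} gives (4)$\Rightarrow$(2). Assume (2). Choose $k$ such that $T$ is axiomatized by the set $B$ of its consequences in $F_k$.

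By Lemma \ref{truth}, there is a model $\M$ of $T$ in which some $\Delta_0$-formula is not equivalent to an $F_{k+1}$-formula with parameters. Call a formula \emph{tame} if both it and its negation are $\exists F_k$-definable in $\M$ with parameters. The members of $F_k$ are tame, and tameness is preserved by $\neg$, $\wedge$ and substitution. Let $\delta$ be a shortest $\Delta_0$-formula that is not tame. Then all proper subformulas of $\delta$ are tame, and $\delta$ has the form $\exists y\,\theta$.

Let $F$ be the fragment generated by $F_k$ and the proper subformulas of $\delta$. It is recursive and is contained in some $F_l$. All its members are tame, so every $\exists F$-formula is $\exists F_k$-definable in $\M$ with parameters. This applies to $\delta$ itself. Since $\delta$ is not tame, $\neg\delta$ is not $\exists F$-definable in $\M$ with parameters.

Let $V$ consist of $T$ and, for each $i$, an axiom saying that the $i$-th prime divides $c$ if $i$ codes a member of $B$, and does not divide $c$ otherwise. Any finitely many of the new axioms are satisfied by a standard number. So some elementary extension of $\M$ expands to a model of $V$, and Theorem \ref{marker} applies. We obtain a model $(\K,c,s)$ of $V$ with a marker $D$ that is logically equivalent to a $\Delta_0$-formula. Its theory is arithmetical in $B$, and hence in the set of standard divisors of $c$.

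By Lemma \ref{omit}, there is a generic $\G$ for $(\K,c,s)$ and $F$ that meets $X_D$. It satisfies $T$, since $B\subseteq F$. By Theorem \ref{generic} and Lemma \ref{collapse}, its theory in the language of arithmetic is restricted. This proves (1).

If $T$ is recursively enumerable, then $\Th(\K,c,s)$ is arithmetical. Apply Lemma \ref{omit} to the single dense set $X_D$. We obtain an arithmetical nonstandard model of $T$ in which $\neg D$ defines $\omega$. This proves (4).
\end{proof}

\subsection{Recursive Models}\label{recursive}
The next lemma is the argument of Tennenbaum and McAloon \cite{McA}, read contrapositively. Fix disjoint, recursively inseparable, recursively enumerable sets of primes $A_0,A_1$. Let $A_j$ be defined by $\exists y\,\alpha_j(p,y)$ with $\alpha_j\in\Delta_0$. Let $\mathsf{sep}(w,b)$ be the $\Delta_0$-formula saying that, for every prime $p\leq b$, there are $q\leq w$ and $r<p$ with
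\[
w=qp+r,\qquad \exists y\leq b\;\alpha_0(p,y)\to r=0,\qquad \exists y\leq b\;\alpha_1(p,y)\to r\neq0.
\]
For every standard $b$, some standard $w$ satisfies $\mathsf{sep}(w,b)$. On the other hand:
\begin{itemize}
\item[$(\dagger)$] No element $w$ of a recursive model satisfies $\mathsf{sep}(w,b)$ for all standard $b$.
\end{itemize}
Indeed, we could compute the remainder of such a $w$ modulo any standard prime by searching for $q$ and $r$, which are unique in $\pam$. The primes with remainder $0$ would form a recursive set separating $A_0$ from $A_1$.

\begin{lem}\label{tennenbaum}
In every recursive nonstandard model of $\pam$, the standard cut is $\Delta_0$-definable with a parameter.
\end{lem}

\begin{proof}
Fix a nonstandard $a$. The formula $\exists w\leq a\;\mathsf{sep}(w,x)$ holds for every standard $x$. It fails for nonstandard $x$ by $(\dagger)$, since $\mathsf{sep}(w,x)$ implies $\mathsf{sep}(w,b)$ for $b\leq x$.
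\end{proof}

Lemmas \ref{tennenbaum} and \ref{tarski} and Theorem \ref{main} now give the following.

\begin{cor}\label{rec}
A theory with a recursive nonstandard model has no $\Delta_0$-truth definition. If it has bounded depth, then it has a restricted completion.
\end{cor}

Thus $\iopen$, together with any finitely many sentences true in one of its recursive nonstandard models, has a restricted completion. By \cite{BO}, these sentences can express normality and the unboundedness of the primes. By \cite{Moh}, they can express the existence of greatest common divisors and the unboundedness of the primes.

\subsection{Adding Collection}
The collection scheme is not given by axioms of bounded depth. It can nevertheless be carried along in the following situation.

\begin{prop}\label{collection}
Let $\M$ be an arithmetical nonstandard model in which $\omega$ is $\Delta_0$-definable without parameters. Suppose there is a formula $I(x,z)$ such that, for every nonstandard $b$, the set $I_b:=\{x\mid I(x,b)\}$ is a proper elementary initial segment of $\M$. Then $T+\coll$ has a restricted completion for every theory $T\subseteq\Th(\M)$ of bounded depth.
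\end{prop}

\begin{proof}
Let $D$ be a $\Delta_0$-formula defining the nonstandard part of $\M$. Let $F=F_k$ contain $D$, $I$ and a set of axioms for $T$. Then $D$ is a marker. Take a generic $\G$ that meets $X_D$, with no added constants. Then $\G\models T$, and $\Th(\G)$ is restricted by Theorem \ref{generic} and Lemma \ref{collapse}.

The following statements about all $z$ with $D(z)$ are expressed by $\forall\exists F$-sentences, so they pass to $\G$. First, $I_z$ is a proper initial segment and a substructure. Second, for each $\theta\in F$: if $\bar x\in I_z$ and $\theta(\bar x,\bar y)$ has a solution $\bar y$, then it has a solution in $I_z$.

Fix a nonstandard $b\in\G$, and suppose $\G\models\phi(\bar a,u)$ with $\bar a\in I_b$. By Lemma \ref{forcing}, $\chi(\bar a,u)$ holds for some $\chi\in[\phi]$. So $\chi(\bar a,u')$ holds for some $u'\in I_b$, and hence $\G\models\phi(\bar a,u')$. By the Tarski--Vaught test, $I_b\prec\G$.

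Finally, suppose that $\forall x<a\,\exists y\,\phi$ holds in $I_b$. In $\G$, any element above $I_b$ bounds a choice of witnesses. By elementarity there is such a bound in $I_b$. So $\coll$ holds in $I_b$, and therefore in $\G$.
\end{proof}

The iterated Shepherdson model of \cite[Section 7]{ELV} satisfies these hypotheses, with $I(x,z)$ saying that $(x+2)^n<z$ for all $n\in\omega$. We thus recover the restricted completability of $\iopen+\coll$, without the analysis of pseudo-variables or the internal back-and-forth system used there.

\section{Separating the Four Classes}\label{separation}

We need three examples. In each, the standard cut is defined by the $\Delta_0$-formula $H(x)$ of \cite{ELV}, which says that every $y\leq x$ is a sum of four squares. By Lagrange's theorem, $\pam\vdash H(n)$ for every $n\in\omega$.

\subsection{A Restricted Completion without Recursive Models}

\begin{prop}\label{ex1}
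Some finitely axiomatized theory lies in $\T_{\mathrm{nrec}}\setminus\T_{\mathrm{nrestr}}$.
\end{prop}

\begin{proof}
Let $T:=\pam+\exists w\,\forall b\,(H(b)\to\mathsf{sep}(w,b))$. By $(\dagger)$, it has no recursive model.

For a prime $p$, put $r_p=0$ if $p\in A_0$ and $r_p=1$ otherwise. Let $R$ be the subring of $\mathbb Q[Y]$ generated by the elements $(Y-r_p)/p$, ordered so that $Y$ is positive infinite. Evaluation at $r_p$ maps $R$ into the rationals with denominator prime to $p$. Hence $R\cap\mathbb Q=\mathbb Z$, and $R$ is discretely ordered. Every nonstandard element of $R^{\geq0}$ is at least as large as some element of $R^{\geq0}$ of degree one, and such an element is not a sum of squares. So $H$ defines $\omega$, and $w=Y$ shows that $R^{\geq0}\models T$. This model is arithmetical. By Theorem \ref{main}, $T$ has a restricted completion.
\end{proof}

\subsection{A Family of Rings}
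Let $L$ be a nonempty linear order, and take indeterminates $Y_v$ for $v\in L$. Compare monomials first by total degree, and then by the exponent of the largest variable at which they differ. Order $\mathbb Q[Y_v\mid v\in L]$ by the sign of the leading coefficient. Given a set $E$ of monomials of positive degree, put
\[
f(m):=\begin{cases}(\deg m)^2+1&\text{if }m\in E,\\(\deg m)^2&\text{otherwise,}\end{cases}
\qquad\qquad
R_E:=\bigoplus_m 2^{-f(m)}\mathbb Z\,m.
\]
For $d,d'\geq1$ we have $d^2+d'^2+2\leq(d+d')^2$. So $f(m)+f(m')\leq f(mm')$, and $R_E$ is a ring. Since $R_E\cap\mathbb Q=\mathbb Z$, its non-negative part $\M_E$ is a model of $\pam$.

A sum of squares has a non-negative constant term, and below every nonstandard element of $\M_E$ there is one with a negative constant term. So $H$ defines $\omega$ in $\M_E$. By Fact \ref{beta}, recursions of standard length are definable in $\M_E$, uniformly in $L$ and $E$. In particular, so is the function $(x,d)\mapsto x^d$ for $d\in\omega$.

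When a $\Delta_0$-formula is evaluated at $\bar a$, all its quantifiers range over elements of degree at most $d$, where $d$ can be computed from the formula and the degrees of $\bar a$. So only the monomials in $E$ of degree at most $d$ affect the result.

\subsection{Truth without MRDP}

\begin{prop}\label{ex2}
Some finitely axiomatized theory lies in $\T_{\mathrm{truth}}\setminus\T_{\mathrm{MRDP}}$.
\end{prop}

\begin{proof}
Let $P$ be the set of G\"odel numbers of sentences true in $\mathbb N$; we assume $0\notin P$. Take a single indeterminate $Y$, put $E=\{Y^d\mid d\in P\}$, and let $\M=\M_E$. For $d\geq1$ we have $d\in P$ iff $2^{d^2+1}$ divides $Y^d$ in $\M$. So $P$ is definable from $Y$.

Name each element of $\M$ by the natural number that codes its list of rational coefficients. The relation ``$n$ names $a$'' is definable from $Y$, by clearing denominators and evaluating the polynomial recursively. Suppose we are given a $\Delta_0$-formula $\delta$ and names for $\bar a$, and let $d$ be the degree bound above. From $P\cap[1,d]$ we can compute a sentence about names that is true in $\mathbb N$ iff $\M\models\delta(\bar a)$. One more query to $P$ decides this sentence. So $\Delta_0$-satisfaction, as a relation on names, is recursive in $P$. Hence some formula $S(e,w,y)$ defines, for $y=Y$, the satisfaction relation of $\M$ between $\Delta_0$-formulas $e$ and coded assignments $w$.

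Let $\sigma$ say that, for some $y$, the relation $S(\cdot,\cdot,y)$ obeys Tarski's clauses for all $\Delta_0$-formulas with code in $H$. Here syntactic notions are expressed by $\Sigma_1$-formulas relativized to $H$. They have their usual meaning in $\M$, and their true instances are provable in $\pam$. Thus $\M\models T:=\pam+\sigma$. In any model of $T$, external induction shows that a witness $y$ makes $S(\cdot,\cdot,y)$ correct for all standard $\Delta_0$-formulas. By Lemma \ref{truth}, $T$ has a $\Delta_0$-truth definition.

Suppose $\neg H(x)$ were equivalent in $\M$ to an existential formula $\psi(x)$. Then $\psi(Y)$ holds, with finitely many polynomials as witnesses. Substitute $2^j$ for $Y$. For large $j$, the witnesses become natural numbers, and all the relevant equations and inequalities keep their truth values. So $\psi(2^j)$ holds in $\mathbb N$, and hence in $\M$. This contradicts $H(2^j)$. Thus $T\notin\T_{\mathrm{MRDP}}$.
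\end{proof}

\subsection{A Recursive Model with an Unrestricted Theory}
The last example also shows that the assumption of bounded depth cannot be dropped from Theorem \ref{main}.

\begin{prop}\label{ex3}
There is a recursive nonstandard model of $\pam$ whose complete theory is not restricted.
\end{prop}

\begin{proof}
Fix a recursive function $\ell\colon\mathbb Q\to\omega\cup\{\infty\}$ that takes the value $\infty$ exactly at $0$ and takes each finite value on a dense set. For a countable ordinal $\lambda>0$, let $L=\lambda\times\mathbb Q$, ordered lexicographically, and put
\[
E:=\{Y_{(\alpha,q)}^{\,d}\mid\alpha<\lambda,\ q\in\mathbb Q,\ 1\leq d\leq\ell(q)\},\qquad \M(\lambda):=\M_E.
\]
The model $\M(\omega^\omega)$ is recursive. We show that, for each $n\geq1$, it satisfies the same $\Sigma_n$-sentences as $\M(\omega^n)$ without being elementarily equivalent to it.

\smallskip
\emph{The theories differ.} Write $x\lhd y$ if $jx<y$ for all $j\in\omega$. For positive elements, this says that $x$ has a smaller leading monomial than $y$. For $y>0$, let $\nu(y)$ be the largest $j\in\omega$ such that $|y-2^jz|\lhd y$ for some $z$. This function is definable. If $y$ has leading term $am$, then $\nu(y)=v_2(a)+f(m)$, where $v_2$ is the $2$-adic valuation. Hence
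\[
\nu(y^d)=d\,v_2(a)+f(m^d).
\]
This equals $d^2+1$ for all $d\geq1$ iff $\deg m=1$, $v_2(a)=0$, and $m^d\in E$ for all $d\geq1$. The leading monomials of such elements $y$ are exactly the $Y_{(\alpha,0)}$. So these elements, preordered by $\lhd$, give an interpretation of the order $\lambda$ in $\M(\lambda)$, by formulas that do not depend on $\lambda$. The order $\omega^\omega$ has an $n$-fold limit point and $\omega^n$ does not. Therefore $\M(\omega^\omega)\not\equiv\M(\omega^n)$.

\smallskip
\emph{The $\Sigma_n$-theories agree.} Call every finite partial isomorphism $h$ between two ordinals \emph{$0$-good}. Call $h$ \emph{$(n+1)$-good} if every finite subset of the first ordinal lies in the domain of an $n$-good extension of $h$, and every finite subset of the second lies in the range of one. Goodness is preserved by finite ordered sums.

It is well known (see \cite[Chapter 15]{AK}) that $\{(0,0)\}$ is $n$-good between $\omega^n\alpha$ and $\omega^n\alpha'$ whenever $\alpha,\alpha'>0$. For the induction step, a finite set cuts $\omega^{n+1}\alpha$ into half-open intervals of types $\omega^n\gamma_i+\rho_i$ with $\rho_i<\omega^n$, followed by a nonzero multiple of $\omega^{n+1}$. Match these with consecutive intervals of types $\omega^n\min(\gamma_i,1)+\rho_i$, followed by $\omega^{n+1}\alpha'$, and use the induction hypothesis on each pair. In particular, there is an $n$-good map between $\omega^\omega$ and $\omega^n$.

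A finite partial isomorphism $h$ from $\lambda$ to $\lambda'$ induces a partial map $\tilde h$ from $\M(\lambda)$ to $\M(\lambda')$, by $Y_{(\alpha,q)}\mapsto Y_{(h\alpha,q)}$. We claim that if $h$ is $n$-good, then $\tilde h$ preserves the truth values of $\Sigma_n$-formulas. The induction step is immediate, since a tuple of witnesses involves only finitely many ordinals.

For $n=0$, let $\delta(\bar a)$ be $\Delta_0$, and let $d$ be a degree bound for it. Give $(\alpha,q)$ the colour $\min(\ell(q),d)$. The orders $\lambda\times\mathbb Q$ and $\lambda'\times\mathbb Q$ are countable and dense, they have no endpoints, and each colour is dense in each. Restrict $(\alpha,q)\mapsto(h\alpha,q)$ to the finitely many indices occurring in $\bar a$. By back-and-forth, this map extends to a colour-preserving isomorphism of the two orders. The induced isomorphism of ordered polynomial rings over $\mathbb Q$ sends $\bar a$ to $\tilde h(\bar a)$. It maps the elements of $\M(\lambda)$ of degree at most $d$ onto those of $\M(\lambda')$. So it preserves the truth value of $\delta(\bar a)$.
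\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
Lemma \ref{truth} gives $\T_{\mathrm{MRDP}}\subseteq\T_{\mathrm{truth}}$, and the inclusion is strict by Proposition \ref{ex2}. We have $\T_{\mathrm{truth}}\subseteq\T_{\mathrm{nrestr}}$, and Corollary \ref{rec} gives $\T_{\mathrm{truth}}\subseteq\T_{\mathrm{nrec}}$. By Propositions \ref{ex1} and \ref{ex3}, the classes $\T_{\mathrm{nrec}}$ and $\T_{\mathrm{nrestr}}$ are incomparable. So both properly contain $\T_{\mathrm{truth}}$. The last assertion follows from Theorem \ref{main}, since the theories in Propositions \ref{ex1} and \ref{ex2} are finitely axiomatized.
\end{proof}

\section{Bounded Induction}\label{induction}

Let $B_0$ consist of the open formulas. Let $B_{k+1}$ be the Boolean closure of the formulas $\exists y_1<t_1\cdots\exists y_r<t_r\;\theta$ with $\theta\in B_k$. Condition (4) of Theorem \ref{idelta} means that, for some $k$, every $\Delta_0$-formula is $\idz$-equivalent to a member of $B_k$. The next lemma is a variant of Parikh's theorem.

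\begin{lem}\label{parikh}
If a $\Delta_0$-formula $\delta(\bar x)$ is $\idz$-equivalent to a member of $F_k$, then it is $\idz$-equivalent to a member of $B_k$.
\end{lem}

\begin{proof}
Let $\M,\M'$ be $\omega$-saturated models of $\idz$, and let $\bar a,\bar a'$ satisfy the same $B_k$-formulas in them. Since $B_k$ is closed under Boolean operations, it suffices by compactness to show that $\bar a$ and $\bar a'$ agree on $\delta$.

Put $b=2+\sum_i a_i$, and let $I$ consist of the elements of $\M$ below some $b^l$ with $l\in\omega$. Define $b'$ and $I'$ likewise. These initial segments are models of $\idz$, and $\Delta_0$-formulas are absolute for them. We prove the following by induction on $j$. If $\bar u\in I$ and $\bar u'\in I'$, and the tuples $\bar a\bar u$ and $\bar a'\bar u'$ satisfy the same $B_j$-formulas, then they satisfy the same $F_j$-formulas in $I$ and $I'$.

This is clear for $j=0$. Suppose the tuples agree on $B_{j+1}$, and let $I\models\theta(\bar a,\bar u,\bar v)$, where $\theta\in F_j$ and all entries of $\bar v$ are below $b^l$. For every $\eta\in B_j$ true of $\bar a\bar u\bar v$, the statement $\exists\bar y<b^l\;\eta(\bar a,\bar u,\bar y)$ is expressed by a $B_{j+1}$-formula, because $b^l$ is a term in $\bar a$. By saturation, there is a tuple $\bar v'$ below $(b')^l$ such that $\bar a\bar u\bar v$ and $\bar a'\bar u'\bar v'$ agree on $B_j$. By the induction hypothesis, $I'\models\theta(\bar a',\bar u',\bar v')$. By symmetry, this completes the induction.

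Taking $j=k$, we find that $I\models\delta(\bar a)$ iff $I'\models\delta(\bar a')$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{idelta}]
(1)$\Rightarrow$(2). In a nonstandard model of $\idz$, the standard cut is not $\Delta_0$-definable with parameters. So if $\idz$ is finitely axiomatizable, Theorem \ref{main} shows that it has no restricted completion.

(2)$\Rightarrow$(3). We may assume that the finite fragment contains $\pam$. By Theorem \ref{main} it has a $\Delta_0$-truth definition, and this is also one for $\idz$.

(3)$\Rightarrow$(4). Combine Lemmas \ref{truth} and \ref{parikh}.

(4)$\Rightarrow$(1). This is the known direction; see the introduction of \cite{KPT}. It rests on the existence of a $\Delta_0$-formula that is universal for $B_k$ once a polynomially large size parameter is supplied \cite{PD}.
\end{proof}

The $\Delta_0$-relations of $\mathbb N$ form the linear time hierarchy \cite{Wra}, and the relations defined by $B_k$-formulas lie in a fixed level of it. Also, a truth definition for some $\mathrm I\mathsf E_n$ would be one for $\idz$. So Theorems \ref{main} and \ref{idelta} give:

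\begin{cor}
If the linear time hierarchy does not collapse, then $\idz$ is not finitely axiomatizable, and every $\mathrm I\mathsf E_n$ has a restricted completion.
\end{cor}

\section{A Final Word}\label{final}

Theorem \ref{main} does not settle \cite[Open Question 8.1]{ELV}, which asks whether $\idz$ has a restricted completion. By Theorem \ref{idelta}, a positive answer would show that $\idz$ is not finitely axiomatizable. By Theorem \ref{complete}, the question is equivalent to the following one.

\begin{question}
Is there a model of $\idz$ in which the $\Sigma_n$-hierarchy collapses?
\end{question}

The completions built in \cite{ELV} have axiomatizations of a special form: one sentence together with a set of $\Sigma_1$-sentences. Our general construction gives only a fixed bound on the complexity of the axioms.

\begin{question}
Which finitely axiomatized extensions of $\pam$ have a completion of this special form?
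\end{question}

\end{document}
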